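\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vol}{\mathtt{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Ricci bounds and the Thurston metric]{Measure contraction and curvature-dimension conditions for the Thurston metric}
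\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Teichm\"uller space, Thurston metric, Measure contraction property, Curvature-dimension condition, Bishop--Gromov inequality}
\subjclass[2020]{30F60, 53C23, 53C60}

\begin{document}

\begin{abstract}
We show that Thurston's metric on Teichm\"uller space has no synthetic lower Ricci bound, even locally.
The condition $\CD(K,N)$ with $N$ finite fails in every open set for every reference measure of full support.
For the Weil--Petersson volume, $\CD(K,\infty)$ fails too, and so does measure contraction along the geodesics that arrive at any given point.
In contrast, outgoing balls satisfy a Bishop--Gromov inequality with the optimal exponent.
On the once-punctured torus, the measure contraction property holds in exactly one of the two directions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

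\subsection{Measure contraction and curvature-dimension conditions}
Consider a manifold with a Finsler distance $d$, not necessarily symmetric, and a Radon measure $\m$ of full support.
There are outgoing and incoming balls,
\[
B^+(p,r):=\{q:d(p,q)\le r\},\qquad B^-(p,r):=\{q:d(q,p)\le r\}.
\]
Likewise, a compact set $E$ can be contracted to a point $p$ in two ways. For $t\in[0,1]$, set
\begin{align*}
Z^+_t(p,E)&:=\{z:\exists q\in E,\ d(p,z)=t\,d(p,q),\ d(z,q)=(1-t)\,d(p,q)\},\\
Z^-_t(p,E)&:=\{z:\exists q\in E,\ d(z,p)=t\,d(q,p),\ d(q,z)=(1-t)\,d(q,p)\}.
\end{align*}
Let $K<0$, $1<N<\infty$ and $\kappa:=\sqrt{-K/(N-1)}$.
The \emph{outgoing measure contraction property} $\MCP^+(K,N)$ requires that, for all $p$, $E$ and $t$,
\begin{equation}\label{eqMCP}
\m(Z_t^+(p,E))\ge\int_E t\left(\frac{\sinh(\kappa t\,d(p,q))}{\sinh(\kappa\,d(p,q))}\right)^{N-1}\dd\m(q).
\end{equation}
The \emph{incoming} property $\MCP^-(K,N)$ is defined with $Z_t^-$ and $d(q,p)$.
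The original definitions \cite{Oh07,St} also ask for a selection of geodesics, and they imply these inequalities.

The \emph{curvature-dimension condition} $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St} was extended to non-symmetric distances by Ohta \cite{Oh09}.
Let $W_2$ be the quadratic Wasserstein distance of $d$.
A probability measure $\nu$ is a \emph{midpoint} from $\nu_0$ to $\nu_1$ if
$W_2(\nu_0,\nu)=W_2(\nu,\nu_1)=\frac12W_2(\nu_0,\nu_1)$.
We will only need the following consequence of $\CD(K,N)$ holding in a relatively compact open set $U$.
There are constants $c,C>0$ such that any two probability measures $\nu_i=\rho_i\m$ with compact support in $U$ have a midpoint $\nu$ with
\begin{align}
\int\rho^{1-1/N}\dd\m&\ge c\int\rho_0^{1-1/N}\dd\m &&\text{if }N<\infty,\label{eqCDN}\\
\Ent(\nu)&\le\tfrac12\Ent(\nu_0)+\tfrac12\Ent(\nu_1)+C &&\text{if }N=\infty.\label{eqCDinf}
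\end{align}
Here $\rho$ is the density of the absolutely continuous part of $\nu$, and $\Ent$ is the entropy relative to $\m$.
All these conditions become weaker when $K$ decreases, so nothing is lost by taking $K<0$.

If the norms are smooth and strongly convex and the measure is smooth, then $\CD(K,N)$ is equivalent to a lower bound on the weighted Ricci curvature, and it implies both $\MCP^\pm(K,N)$, see \cite{Oh09}.
In particular, in that setting all three conditions hold locally for some $K$ and $N$.

\subsection{The Thurston metric}
Let $S$ be an oriented surface of genus $g$ with $p$ punctures, such that $n:=6g-6+2p\ge2$.
The Teichm\"uller space $\T$ of marked complete hyperbolic structures of finite area on $S$ is a manifold of dimension $n$.
We write $\ML$ for the space of compactly supported measured laminations, $\PML$ for its projectivization, and $\ell_X(\mu)$ for the length of $\mu\in\ML$ on $X\in\T$.
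A \emph{curve} is always an essential non-peripheral simple closed curve, up to isotopy.
The \emph{Thurston metric} \cite{Th} is
\begin{equation}\label{eqd}
d(X,Y):=\log\sup_{\alpha\text{ curve}}\frac{\ell_Y(\alpha)}{\ell_X(\alpha)}
=\log\max_{\mu\in\PML}\frac{\ell_Y(\mu)}{\ell_X(\mu)}.
\end{equation}
It is a Finsler distance whose unit spheres have infinitely many flat faces.
Hence it has no curvature tensor, and the question whether its Ricci curvature is bounded below has to be asked in the synthetic form above.

We denote by $\vol$ the Weil--Petersson volume.
By Wolpert's formula \cite{Wo}, it is the Lebesgue measure in any system of Fenchel--Nielsen coordinates.

\begin{definition}
A measure $\m$ on $\T$ is \emph{admissible} if it has a density with respect to $\vol$ that is bounded above and below by positive constants on each compact set.
\end{definition}

The Busemann and Holmes--Thompson volumes of $d$ are admissible, and so is every smooth volume.

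\subsection{Twisting along a stretched curve}
Write $X\preceq_\gamma Y$ when the curve $\gamma$ realizes the supremum in \eqref{eqd}.
We will take $\gamma$ inside a fixed subsurface of complexity one and consider the twist $y$ along $\gamma$, measured in full turns.
In Section~\ref{secTwist} we find an explicit function $A>0$ on $\T$ such that
\begin{equation}\label{eqIntro}
X\preceq_\gamma Y\quad\Longrightarrow\quad|y(Y)-y(X)|\le A(X)-A(Y).
\end{equation}
Equality holds along two flows, and both of them have Jacobian exactly $e^{nt}$.

The function $A$ is exponentially small in the length of $\gamma$, and this length grows like $e^t$ along a geodesic that stretches $\gamma$.
When $\gamma$ is long, almost all the twisting that such a geodesic can perform must therefore take place at its very beginning.
This is the source of our negative results.

\subsection{Main Results}
The first two theorems say that the Thurston metric has no lower Ricci bound near any point.

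\begin{thm}\label{thmA}
Let $\m$ be admissible. For every $Y\in\T$, $r>0$ and $t\in(0,1)$,
\[
\inf\left\{\frac{\m(Z^-_t(Y,E))}{\m(E)}:E\subset B^-(Y,r)\text{ compact},\ \m(E)>0\right\}=0.
\]
In particular, $\MCP^-(K,N)$ fails for all $K$ and $N$.
\end{thm}

Theorem~\ref{thmA} is proved in Section~\ref{secA}.

\begin{thm}\label{thmB}
Let $U\subset\T$ be a non-empty open set and $K\in\R$.
\begin{enumerate}[label=(\alph*)]
\item If $\m$ is any Radon measure of full support and $1<N<\infty$, then $\CD(K,N)$ fails in $U$.
\item If $\m$ is admissible, then $\CD(K,\infty)$ fails in $U$.
\end{enumerate}
\end{thm}

Theorem~\ref{thmB} is proved in Section~\ref{secB}.

Volume comparison nevertheless survives in the outgoing direction.
Given $X$, for almost every $Y$ the maximum in \eqref{eqd} is attained at a single point $\mu_X(Y)\in\PML$, see Lemma~\ref{lemUnique}.
We regard it as the direction from $X$ to $Y$.

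\begin{thm}\label{thmC}
For every $X\in\T$ and every Borel set $\Omega\subset\PML$, the volume
\[
\vol\{Y\in B^+(X,r):\mu_X(Y)\in\Omega\}
\]
is a concave function of $(e^r-1)^n$. In particular, the ratio
\[
\frac{\vol(B^+(X,r))}{(e^r-1)^n}
\]
is non-increasing in $r$. Its limit as $r\to\infty$ is positive, so the exponent $n$ cannot be lowered.
\end{thm}

Theorem~\ref{thmC} is proved in Section~\ref{secC}.
For the once-punctured torus, it can be upgraded to the full measure contraction property.

\begin{corollary}\label{corTorus}
If $S$ is the once-punctured torus, then $(\T,d,\vol)$ satisfies $\MCP^+(-1,5)$, but it does not satisfy any $\MCP^-(K,N)$.
\end{corollary}

Ohta \cite{Oh14} lists Teichm\"uller space among the Finsler spaces whose curvature-dimension properties had not been investigated; the metric discussed there is Teichm\"uller's.
We know of no earlier result on these conditions for the Thurston metric.
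The Funk metric of a convex domain is given by a formula similar to \eqref{eqd}, and on smooth strongly convex domains it does satisfy curvature-dimension conditions \cite{Oh13}.
Theorem~\ref{thmB} shows that this part of the analogy breaks down.
The outcome is closer to sub-Riemannian geometry, where $\CD(K,N)$ fails \cite{Ju} and measure contraction can fail as well \cite{BR,RZ}.

The closest earlier work is by Dumas--Lenzhen--Rafi--Tao \cite{DLRT}.
For the once-punctured torus, they described the union of all geodesics between two points, and they showed that the flat face of a long curve is exponentially short.
Flat faces first appear in \cite{Th}.
Twisting along oppositely spiralling stretch lines is studied in \cite{DLRT,HOP}, and unions of geodesics in higher dimension in \cite{PW}.
Inequality \eqref{eqIntro} is a version, for a subsurface, of the picture in \cite{DLRT}.
Theorem~\ref{thmC} rests on the convexity of length functions in shear coordinates, which is due to Bestvina--Bromberg--Fujiwara--Souto \cite{BBFS}.

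\begin{remark}
Theorem~\ref{thmC} gives outgoing contraction only for sets that are defined by conditions on the direction and the distance.
We do not decide whether $\MCP^+(K,N)$ holds for arbitrary sets on surfaces other than the once-punctured torus.
Admissibility is used in our proofs of Theorems~\ref{thmA} and~\ref{thmB}(b), and we do not know whether it can be dropped.
\end{remark}

\subsection{Summary}
Section~\ref{secPre} collects the known facts on stretch maps and shear coordinates that we use.
Section~\ref{secCurve} studies the geodesics that stretch a given curve.
Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} occupy Sections~\ref{secA}, \ref{secB} and \ref{secC}.
The once-punctured torus is treated in Section~\ref{secTorus}.

\section{Preliminaries on the Thurston metric}\label{secPre}

\subsection{Stretch maps}
The function $\ell_X(\mu)$ is continuous on $\T\times\ML$ and real-analytic in $X$, see \cite{Ke}.
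Curves are dense in the compact space $\PML$.
The total length of a filling collection of curves is a proper function on $\T$.
The balls $B^\pm(X,r)$ are compact, and each of the two families generates the usual topology, see \cite{PT}.

A geodesic lamination is \emph{maximal} if its complementary regions are ideal triangles.
Its leaves may go out to the cusps, but we always assume that it contains a non-empty compact sublamination.

\begin{theorem}[{Thurston \cite[Sections 4, 5 and 8]{Th}; see also \cite{DLRT}}]\label{thmTh}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{ThInj}
For every $Y\in\T$, the map that sends $\mu\in\PML$ to the differential of $\log\ell(\mu)$ at $Y$ is injective.
\item\label{ThLam}
To $X\ne Y$ there is associated a non-empty compact geodesic lamination $\Lambda(X,Y)$, the \emph{maximally stretched lamination}.
A measured lamination attains the maximum in \eqref{eqd} if and only if its support lies in $\Lambda(X,Y)$.
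\item\label{ThInt}
If $W\ne X,Y$ and $d(X,W)+d(W,Y)=d(X,Y)$, then $\Lambda(X,Y)\subset\Lambda(X,W)\cap\Lambda(W,Y)$.
\item\label{ThUsc}
If $X_j\to X\neq Y$, then every Hausdorff accumulation point of $\Lambda(X_j,Y)$ is contained in $\Lambda(X,Y)$.
\item\label{ThFlow}
Every maximal lamination $\lambda$ defines a flow $\Phi^\lambda_t$, $t\in\R$, on $\T$, the \emph{stretch flow}.
For $t>0$ there is a marking-preserving $e^t$-Lipschitz homeomorphism $X\to\Phi_t^\lambda X$ that takes each leaf of $\lambda$ to the corresponding leaf and multiplies its arc length by $e^t$.
Moreover, $d(X,\Phi^\lambda_tX)=t$ and $\Lambda(X,\Phi^\lambda_tX)\subset\lambda$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemUnique}
Fix $X\in\T$. For almost every $Y$, the maximum in \eqref{eqd} is attained at exactly one point $\mu_X(Y)\in\PML$.
The map $\mu_X$ is Borel.
\end{lemma}
\begin{proof}
The function $d(X,\cdot)$ is locally Lipschitz, hence differentiable almost everywhere.
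If $\mu$ is a maximizer at a point of differentiability $Y$, then $\log\ell(\mu)-\log\ell_X(\mu)$ touches $d(X,\cdot)$ from below at $Y$.
The two functions have the same differential there, and Theorem~\ref{thmTh}\ref{ThInj} gives uniqueness.
By compactness of $\PML$, the set where the maximizer is unique is a $G_\delta$ set, and $\mu_X$ is continuous on it.
\end{proof}

\subsection{Shear coordinates}
We call a maximal lamination \emph{adapted} to a pants decomposition $\mathscr P$ if it contains $\mathscr P$ and has finitely many leaves.
Each end of a non-closed leaf then either spirals onto a curve of $\mathscr P$ or goes out to a cusp.
Such laminations exist with any prescribed direction of spiralling on each side of each curve of $\mathscr P$.

\begin{proposition}\label{propShear}
Let $\lambda$ be adapted to $\mathscr P=\{\gamma_1,\dots,\gamma_{n/2}\}$.
There are global coordinates
$(\ell_i,\sigma_i):\T\to(0,\infty)^{n/2}\times\R^{n/2}$, with $\ell_i=\ell(\gamma_i)$, in which:
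\begin{enumerate}[label=(\alph*)]
\item $\Phi^\lambda_t$ is the multiplication by $e^t$;
\item the length of every curve is a convex function;
\item $\vol$ is the Lebesgue measure.
\end{enumerate}
In particular, for every Borel set $E$ and every $t\in\R$,
\begin{equation}\label{eqJac}
\vol(\Phi_t^\lambda E)=e^{nt}\,\vol(E).
\end{equation}
\end{proposition}
\begin{proof}
We use the shear coordinates of $\lambda$, see \cite{Th,Bo,BBFS}.
They consist of the shears along the non-closed leaves and one shear $\sigma_i$ across each $\gamma_i$.
In each pair of pants, the three shears and the three boundary lengths determine each other linearly, a cusp counting as a boundary of length zero.
Thus $(\ell_i,\sigma_i)$ differ from the shear coordinates by a linear isomorphism.
Statement (a) is Thurston's description of stretch lines, and (b) is the main theorem of \cite{BBFS}.

A Fenchel--Nielsen twist of size $s$ along $\gamma_i$ adds $s$ to $\sigma_i$ and leaves the other coordinates unchanged.
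Hence $\sigma_i$ differs from the Fenchel--Nielsen twist by a function of the lengths alone.
This gives (c), and also the range of the coordinates.
\end{proof}

\section{Geodesics that stretch a given curve}\label{secCurve}

\subsection{The order defined by a curve}
Fix a curve $\gamma$ and write $\preceq$ for $\preceq_\gamma$. By \eqref{eqd},
\begin{equation}\label{eqOrder}
X\preceq Y
\iff d(X,Y)=\log\frac{\ell_Y(\gamma)}{\ell_X(\gamma)}
\iff\frac{\ell_Y(\alpha)}{\ell_Y(\gamma)}\le\frac{\ell_X(\alpha)}{\ell_X(\gamma)}\ \text{ for all curves }\alpha.
\end{equation}
The last form shows that $\preceq$ is closed and transitive.
If $\gamma\subset\lambda$ and $t\ge0$, then $X\preceq\Phi^\lambda_tX$.

\begin{lemma}\label{lemBetween}
If $X\preceq Y$ and $d(X,W)+d(W,Y)=d(X,Y)$, then $X\preceq W\preceq Y$.
\end{lemma}
\begin{proof}
The inequalities $\log\frac{\ell_W(\gamma)}{\ell_X(\gamma)}\le d(X,W)$ and $\log\frac{\ell_Y(\gamma)}{\ell_W(\gamma)}\le d(W,Y)$ add up to an equality.
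\end{proof}

The next lemma goes back to \cite[Section 10]{Th}. We include the short argument.

\begin{lemma}\label{lemInterior}
For every $Y\in\T$ and $r>0$, the set $\{X\in B^-(Y,r):X\preceq Y\}$ has non-empty interior.
\end{lemma}
\begin{proof}
Choose two pants decompositions that have only the curve $\gamma$ in common.
Let $\lambda$ and $\lambda'$ be adapted to them, with opposite directions of spiralling on each side of $\gamma$.
Put $W:=\Phi^{\lambda'}_{-r/3}Y$ and $X_0:=\Phi^{\lambda}_{-r/3}W$.
Then $X_0\preceq W\preceq Y$, so $d(X_0,Y)=2r/3$.

By Theorem~\ref{thmTh}\ref{ThInt} and \ref{ThFlow}, each leaf of $\Lambda(X_0,Y)$ is a leaf of both $\lambda$ and $\lambda'$.
A closed leaf must then be $\gamma$.
A non-closed leaf would spiral onto a closed leaf of $\Lambda(X_0,Y)$, hence onto $\gamma$, which the choice of directions excludes.
Therefore $\Lambda(X_0,Y)=\gamma$.

By Theorem~\ref{thmTh}\ref{ThUsc}, for $X$ near $X_0$ the lamination $\Lambda(X,Y)$ lies in a collar of $\gamma$.
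The only complete geodesic contained in a collar is its core.
So $\Lambda(X,Y)=\gamma$, and $X\preceq Y$.
\end{proof}

\subsection{The twist inequality}\label{secTwist}
We now fix an essential subsurface $\Sigma\subset S$ and a number $\iota\in\{1,2\}$.
If $g\ge1$, let $\Sigma$ be a one-holed torus and $\iota:=1$.
If $g=0$, let $\Sigma$ be a four-holed sphere, three of whose holes are punctures of $S$, and $\iota:=2$.
In both cases one hole is left. It is a puncture if $n=2$, and otherwise it is a curve $\beta$.
Set $b(X):=0$ in the first case and $b(X):=\ell_X(\beta)$ in the second.

Let $\gamma$ be a non-peripheral curve of $\Sigma$.
There are infinitely many choices, so $\gamma$ can be taken as long as we wish, uniformly on any compact subset of $\T$.
The function $b$ does not depend on this choice.

Take a curve $\delta\subset\Sigma$ that meets $\gamma$ exactly $\iota$ times, and let $\delta_k$ be its image under $k\in\Z$ Dehn twists along $\gamma$.
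Write $\ell:=\ell(\gamma)$ and let $\tau$ be the Fenchel--Nielsen twist along $\gamma$.
With a suitable origin and sign for $\tau$, the formulas for a change of pants decomposition \cite{Ok}, see also \cite{ALPS}, become
\begin{equation}\label{eqOkai}
\cosh\frac{\ell(\delta_k)}{2\iota}=e^{B/2}\cosh\frac{\tau+k\ell}{2},
\qquad
B=B(\ell,b):=\log\left(1+\frac{\cosh^2(b/4)}{\sinh^2(\ell/(2\iota))}\right).
\end{equation}
For the four-holed sphere, the usual form is
$\cosh(\ell(\delta_k)/2)=e^B\cosh(\tau+k\ell)+e^B-1$, and \eqref{eqOkai} follows from the half-angle identity.

Define the following functions on $\T$, where $s\in\R$:
\[
y:=\frac\tau\ell,\qquad
L:=\frac\ell\iota,\qquad
A_s:=\frac{B(e^s\ell,e^sb)}{e^s\ell},\qquad
A:=A_0.
\]
From \eqref{eqOkai} we get $\ell(\delta_k)/\iota=|\tau+k\ell|+B+o(1)$ as $|k|\to\infty$, that is,
\begin{equation}\label{eqLimit}
A\pm y=\lim_{k\to+\infty}\left(\frac{\ell(\delta_{\pm k})}{\iota\,\ell}-k\right).
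\end{equation}

\begin{proposition}\label{propTwist}
If $X\preceq Y$, then $|y(Y)-y(X)|\le A(X)-A(Y)<A(X)$.
\end{proposition}
\begin{proof}
Apply \eqref{eqOrder} with $\alpha=\delta_{\pm k}$ and use \eqref{eqLimit}.
We obtain $A(Y)\pm y(Y)\le A(X)\pm y(X)$ for both signs.
\end{proof}

As $k\to+\infty$, the geodesics $\delta_{\pm k}$ converge to a lamination made of $\gamma$ and $\iota$ leaves that spiral onto it.
Fix a pants decomposition that contains $\gamma$ and, if it exists, $\beta$.
Extend the two limit laminations to laminations $\lambda^\pm$ adapted to it, and write $\Phi^\pm:=\Phi^{\lambda^\pm}$.

\begin{proposition}\label{propFlows}
For all $s\in\R$, the map $\Phi^\pm_s$ multiplies $\ell$ and $b$ by $e^s$, and
\begin{equation}\label{eqFlows}
A(\Phi_s^\pm X)=A_s(X),\qquad
y(\Phi^\pm_sX)=y(X)\pm\big(A_0(X)-A_s(X)\big).
\end{equation}
\end{proposition}
\begin{proof}
The claims on $\ell$, $b$ and $A$ follow from Proposition~\ref{propShear}.
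It remains to see that $A\pm y$ is constant along $\Phi^\pm$.
We treat the sign $+$, and we may assume $s>0$.

For large $k$, the curve $\delta_k$ is freely homotopic on $X$ to a closed path of the following kind.
It has $\iota$ segments in the spiralling leaves, each winding about $k/2$ times around $\gamma$ at both ends.
These are joined by $\iota$ arcs that cross $\gamma$ and have length $o(1)$.
At each such arc, the two adjacent segments run along $\gamma$ in the same direction and are parallel to it up to an angle $o(1)$.
Since the segments are long and their number is bounded, their total length is $\ell_X(\delta_k)+o(1)$.

The Lipschitz homeomorphism of Theorem~\ref{thmTh}\ref{ThFlow} takes this path to a path of the same kind on $\Phi^+_sX$, and it multiplies the lengths of the segments by $e^s$.
Hence $\ell_{\Phi^+_sX}(\delta_k)=e^s\ell_X(\delta_k)+o(1)$, and \eqref{eqLimit} concludes the proof.
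\end{proof}

\begin{lemma}\label{lemSize}
Let $Q\subset\T$ be compact and $r>0$.
There is $C\geq1$, independent of $\gamma$, such that for $|s|\le r$, at all points of $Q$ where $L\ge1$,
\[
\frac{\exp(-e^sL)}{CL}\le A_s\le C\exp(-e^sL),
\qquad
|\partial_sA_s|\le C\exp(-e^sL).
\]
\end{lemma}
\begin{proof}
We have $A_s=(\iota e^sL)^{-1}\log(1+G_s)$ with $G_s:=\cosh^2(e^sb/4)/\sinh^2(e^sL/2)$.
Since $b$ is bounded on $Q$, the quantity $G_s$ is bounded and comparable to $\exp(-e^sL)$, and $|\partial_s\log G_s|$ is at most a constant times $L$.
The three estimates follow.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

All the sets involved lie in the compact set $B^-(Y,r)$, so it is enough to consider $\m=\vol$.
Fix an integer $M\ge1$ and put
\[
h:=(1-t)r,\qquad s_j:=jh/M\quad(0\le j\le M).
\]
By Lemma~\ref{lemSize}, we can choose $\gamma\subset\Sigma$ so long that
\begin{equation}\label{eqGrowth}
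A_{-s_j}\ge3A_{-s_{j-1}}\quad\text{on }B^-(Y,r),\text{ for }1\le j\le M.
\end{equation}
The set
\[
D:=\{W\in B^-(Y,tr):W\preceq Y\}
\]
is compact, and $\vol(D)>0$ by Lemma~\ref{lemInterior}.
We move it backwards for time $h$ in $M$ different ways. Define
\[
\Psi_j:=\Phi^+_{-(h-s_j)}\circ\Phi^-_{-s_j},\qquad E:=\bigcup_{j=1}^M\Psi_j(D).
\]

First, we claim that
\begin{equation}\label{eqInside}
E\subset B^-(Y,r)\quad\text{and}\quad Z_t^-(Y,E)\subset D.
\end{equation}
Indeed, let $X=\Psi_j(W)$ with $W\in D$.
Then $X\preceq W\preceq Y$ and $d(X,Y)=h+d(W,Y)\le r$.
If $W'$ lies between $X$ and $Y$ and $d(W',Y)=t\,d(X,Y)$, then $W'\preceq Y$ by Lemma~\ref{lemBetween}.
Hence $W'\in D$.

Second, we claim that the sets $\Psi_j(D)$ are pairwise disjoint.
Two applications of \eqref{eqFlows} give
\begin{equation}\label{eqShift}
y\circ\Psi_j=y+2A_{-s_j}-A_0-A_{-h}.
\end{equation}
Suppose that $\Psi_j(W)=\Psi_k(W')$ with $W,W'\in D$ and $j>k$.
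Both maps multiply $\ell$ and $b$ by $e^{-h}$.
Thus $W$ and $W'$ have the same $\ell$ and $b$, and so the same value of every $A_s$.
By \eqref{eqShift} and Proposition~\ref{propTwist},
\[
2(A_{-s_j}-A_{-s_k})=y(W')-y(W)\le|y(W')-y(Y)|+|y(W)-y(Y)|<2A_0.
\]
This contradicts \eqref{eqGrowth}, and the claim is proved.

By \eqref{eqJac} we now have $\vol(E)=Me^{-nh}\vol(D)>0$.
Together with \eqref{eqInside}, this yields
\[
\frac{\vol(Z^-_t(Y,E))}{\vol(E)}\le\frac{e^{nr}}M.
\]
Since $M$ is arbitrary, the infimum is zero.
Finally, $\MCP^-(K,N)$ would bound the same ratio below by a positive constant depending only on $K$, $N$, $r$ and $t$. \qed

\section{Proof of Theorem~\ref{thmB}}\label{secB}

Optimal plans and geodesics are far from unique here, so we need to control all midpoints at once.

\begin{lemma}\label{lemMid}
Let $\nu_0,\nu_1$ be compactly supported probability measures.
Suppose that they have a coupling concentrated on pairs $(X,Y)$ with $X\preceq Y$ and $d(X,Y)=r$.
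Let $\nu$ be any midpoint from $\nu_0$ to $\nu_1$.
Then there are random points $X,W,Y$ with laws $\nu_0,\nu,\nu_1$ such that, almost surely,
\[
X\preceq W\preceq Y,\qquad d(X,W)=d(W,Y)=r/2.
\]
\end{lemma}
\begin{proof}
Put $\phi:=\log\ell(\gamma)$.
The given coupling shows that $\int\phi\dd\nu_1-\int\phi\dd\nu_0=r$ and $W_2(\nu_0,\nu_1)\le r$.
Glue an optimal coupling of $(\nu_0,\nu)$ to an optimal coupling of $(\nu,\nu_1)$, to obtain a triple $(X,W,Y)$. Then
\begin{align*}
r&=\mathbb E[\phi(W)-\phi(X)]+\mathbb E[\phi(Y)-\phi(W)]\\
&\le\mathbb E[d(X,W)]+\mathbb E[d(W,Y)]
\le W_2(\nu_0,\nu)+W_2(\nu,\nu_1)\le r.
\end{align*}
Equality in the first inequality gives $X\preceq W\preceq Y$.
Equality in the other two shows that both distances are almost surely equal to $r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $U$ is relatively compact.
Fix $X_0\in U$ and $r>0$ with $Q:=B^+(X_0,2r)\subset U$.
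For $\eta\in(0,r)$, set
\[
a:=e^{r/2-2\eta}-e^{2\eta},\qquad a':=e^{r/2-2\eta}-e^{-2\eta}.
\]
Both numbers tend to $e^{r/2}-1$ as $\eta\to0$. So we can fix $\eta$ with
\begin{equation}\label{eqEta}
a>a'/2>0.
\end{equation}
Let $E:=B^+(X_0,\eta)\cap B^-(X_0,\eta)$ and $\nu_0:=\m|_E/\m(E)$.

Take a long curve $\gamma\subset\Sigma$ and put $L_0:=L(X_0)$.
We will let $L_0\to\infty$, and all constants below are independent of $\gamma$.
By \eqref{eqd}, we have $e^{-\eta}L_0\le L\le e^\eta L_0$ on $E$. Define
\[
\Delta:=\exp(-e^{-2\eta}L_0),\qquad
P:=\exp(-e^{2\eta}L_0),\qquad
\epsilon:=\exp(-e^{r/2-2\eta}L_0).
\]
For $L_0$ large, Lemma~\ref{lemSize} gives
\begin{gather}
2(A_0-A_r)\ge P\quad\text{and}\quad2|\partial_sA_s|\le\Delta
\qquad\text{on $E$, for }0\le s\le r,\label{eqEarly}\\
A(W)\le\epsilon\qquad\text{whenever $W\in Q$ and }L(W)\ge e^{r/2-\eta}L_0.\label{eqLate}
\end{gather}

\emph{Step 1: a striped set of small measure.}
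Let $M:=\lfloor P/(4\epsilon)\rfloor$, so that $\log M=aL_0+O(1)$.
The sets
\[
F_j:=\{W\in Q:y(W)\in4j\epsilon+(-2\epsilon,2\epsilon)+P\Z\},\qquad0\le j<M,
\]
are pairwise disjoint. Hence there is $j$ with
\begin{equation}\label{eqSmall}
\m(F_j)\le\m(Q)/M.
\end{equation}
For this $j$, put $J:=4j\epsilon+(-\epsilon,\epsilon)+P\Z\subset\R$.

\emph{Step 2: the target measure.}
For $s\in[0,r]$, let $\Theta_s:=\Phi^-_{r-s}\circ\Phi^+_s$.
If $X\in E$, then $X\preceq\Theta_sX$, $d(X,\Theta_sX)=r$ and $\Theta_sX\in Q$.
By \eqref{eqFlows},
\begin{equation}\label{eqTheta}
y\circ\Theta_s=y+A_0+A_r-2A_s.
\end{equation}
By \eqref{eqEarly}, the function $s\mapsto y(\Theta_sX)$ is $\Delta$-Lipschitz and its image contains an interval of length $P$.
Such an interval meets $J$ in a set of length $2\epsilon$. Therefore
\[
I(X):=\{s\in[0,r]:y(\Theta_sX)\in J\}\quad\text{satisfies}\quad|I(X)|\ge2\epsilon/\Delta.
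\]
Choose $X$ with law $\nu_0$, then choose $s$ uniformly in $I(X)$, and let $\nu_1$ be the law of $\Theta_sX$.
It is concentrated on $Q\cap\{y\in J\}$.

\emph{Step 3: every midpoint from $\nu_0$ to $\nu_1$ is concentrated on $F_j$.}
Let $(X,W,Y)$ be given by Lemma~\ref{lemMid}.
Almost surely, $W\in Q$ and $L(W)=e^{r/2}L(X)\ge e^{r/2-\eta}L_0$.
Proposition~\ref{propTwist} and \eqref{eqLate} then give $|y(W)-y(Y)|<\epsilon$.
Since $y(Y)\in J$, we get $W\in F_j$.

\emph{Step 4: proof of (a).}
Suppose that $\CD(K,N)$ holds in $U$.
The measure $\nu_1$ need not be absolutely continuous with respect to $\m$, but \eqref{eqCDN} still holds for some midpoint.
Indeed, $\m$ has full support, so $\nu_1$ is a weak limit of absolutely continuous measures supported in a fixed compact subset of $U$.
The corresponding midpoints are supported in a fixed compact set, and a subsequence converges to a midpoint $\nu$ from $\nu_0$ to $\nu_1$.
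The left-hand side of \eqref{eqCDN} is upper semicontinuous under this convergence \cite{LV,St}.

By Step 3, H\"older's inequality and \eqref{eqSmall},
\[
c\,\m(E)^{1/N}\le\int\rho^{1-1/N}\dd\m\le\m(F_j)^{1/N}\le\big(\m(Q)/M\big)^{1/N}.
\]
This is impossible for $L_0$ large.

\emph{Step 5: proof of (b).}
Let $\m$ be admissible. For every Borel set $H\subset Q$, Step 2 and \eqref{eqJac} give
\[
\nu_1(H)\le\frac\Delta{2\epsilon}\int_0^r\nu_0(\Theta_s^{-1}H)\dd s\le C\,\frac\Delta\epsilon\,\m(H).
\]
Hence $\Ent(\nu_1)\le a'L_0+O(1)$.
On the other hand, Step 3, Jensen's inequality and \eqref{eqSmall} show that every midpoint $\nu$ satisfies
\[
\Ent(\nu)\ge-\log\m(F_j)\ge aL_0-O(1).
\]
Since $\Ent(\nu_0)$ does not depend on $\gamma$, inequality \eqref{eqCDinf} would give $aL_0\le a'L_0/2+O(1)$.
This contradicts \eqref{eqEta}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

Fix $X$ and identify $\PML$ with $\{\mu\in\ML:\ell_X(\mu)=1\}$.
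Choose finite sets $\Gamma_1\subset\Gamma_2\subset\dots\subset\PML$ of weighted curves such that $\Gamma_1$ fills $S$ and the union is dense. Put
\[
f_j(Y):=\max_{\alpha\in\Gamma_j}\ell_Y(\alpha),\qquad f(Y):=e^{d(X,Y)}.
\]
Then $f_j$ increases to $f$, and the sublevel sets of $f_1$ are compact.
For $\alpha\in\Gamma_j$, define
\[
C_{j,\alpha}:=\{Y\in\T:\ell_Y(\alpha')\le\ell_Y(\alpha)\text{ for all }\alpha'\in\Gamma_j\}.
\]
For fixed $j$, these sets cover $\T$.
They overlap in null sets, because distinct elements of $\Gamma_j$ have distinct analytic length functions by Theorem~\ref{thmTh}\ref{ThInj}.

\begin{lemma}\label{lemCone}
The volume of $C_{j,\alpha}\cap\{1<f_j\le s\}$ is a concave function of $(s-1)^n$ for $s\ge1$.
\end{lemma}
\begin{proof}
Use the coordinates of Proposition~\ref{propShear} for a pants decomposition that contains the support of $\alpha$.
In these coordinates $\ell(\alpha)$ is linear and every $\ell(\alpha')$ is convex.
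Hence $C_{j,\alpha}$ is a convex set.
It contains $X$, where all the lengths are equal to $1$.

Let $v(s)$ be the $(n-1)$-dimensional measure of the slice $C_{j,\alpha}\cap\{\ell(\alpha)=s\}$.
If $1<s'<s$, the homothety with centre $X$ and ratio $(s'-1)/(s-1)$ maps the slice at $s$ into the slice at $s'$.
So $v(s)/(s-1)^{n-1}$ is non-increasing.
Since $\vol$ is the Lebesgue measure and $f_j=\ell(\alpha)$ on $C_{j,\alpha}$, this quotient is a constant multiple of the derivative of the volume with respect to $(s-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For almost every $Y$, let $\alpha_j(Y)$ be the unique $\alpha\in\Gamma_j$ with $Y\in C_{j,\alpha}$.
Every accumulation point of the sequence $\alpha_j(Y)$ attains the maximum in \eqref{eqd}.
By Lemma~\ref{lemUnique}, $\alpha_j\to\mu_X$ almost everywhere.

Let $\psi\ge0$ be continuous on $\PML$. By dominated convergence on $\{f_1\le s\}$,
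\[
\int_{\{1<f\le s\}}\psi(\mu_X)\dd\vol
=\lim_{j\to\infty}\sum_{\alpha\in\Gamma_j}\psi(\alpha)\,\vol\big(C_{j,\alpha}\cap\{1<f_j\le s\}\big).
\]
By Lemma~\ref{lemCone}, the left-hand side is concave in $(s-1)^n$.
Given $R>0$, approximate the indicator function of $\Omega$ by such functions $\psi$ in $L^1$ of the finite measure $(\mu_X)_*(\vol|_{B^+(X,R)})$.
Since $f>1$ away from $X$, this proves the concavity for $r\le R$, and $R$ is arbitrary.

A concave function $V$ with $V(0)=0$ has $V(u)/u$ non-increasing, which gives the second assertion.
Finally, let $\lambda$ be adapted to any pants decomposition.
For $r\ge1$ we have $\Phi^\lambda_{r-1}(B^+(X,1))\subset B^+(X,r)$.
By \eqref{eqJac},
\[
\vol(B^+(X,r))\ge e^{n(r-1)}\vol(B^+(X,1)),
\]
so the limit is positive.
\end{proof}

\section{Example: the once-punctured torus}\label{secTorus}

Let $S=\Sigma$ be the once-punctured torus, so that $n=2$ and $b=0$. Fix $X\in\T$.
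Distinct points of $\PML$ now have supports that cross.
By Theorem~\ref{thmTh}\ref{ThLam}, the direction $\mu_X(Y)$ is therefore defined for every $Y\ne X$.
We will split $\T\setminus\{X\}$ into geodesic rays and contract along them.

\subsection{Irrational directions}
Suppose that $\mu\in\PML$ is not a curve.
By \cite[Section 5]{DLRT}, the set $\{Y\neq X:\mu_X(Y)=\mu\}$ is a single stretch ray issuing from $X$.
We label this ray by $\mu$.

\subsection{Rational directions}
Let $\gamma$ be a curve. The functions $(\ell,y)$ are global coordinates on $\T$, and
\[
\dd\vol=\ell\dd\ell\dd y,\qquad A=A(\ell)=\frac2\ell\log\coth\frac\ell2.
\]
Notice that $A$ is strictly decreasing in $\ell$.
The next lemma is the description of sectors from \cite{DLRT}, written in these coordinates.

\begin{lemma}\label{lemSector}
We have $W\preceq Y$ if and only if $|y(Y)-y(W)|\le A(W)-A(Y)$.
\end{lemma}
\begin{proof}
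One implication is Proposition~\ref{propTwist}.
Conversely, the inequality implies $\ell_Y(\gamma)=e^r\ell_W(\gamma)$ for some $r\ge0$.
By \eqref{eqTheta} and the intermediate value theorem, $Y=\Phi^-_{r-s}\Phi^+_sW$ for some $s\in[0,r]$.
Hence $W\preceq Y$.
\end{proof}

For $\theta\in[-1,1]$, consider the path
\[
\ell=e^r\ell_X(\gamma),\qquad y=y(X)+\theta\,\big(A(X)-A(\ell)\big),\qquad r\ge0.
\]
By Lemma~\ref{lemSector}, it is a geodesic ray with unit speed. We label it by $(\gamma,\theta)$.
These rays partition the sector $\{Y\ne X:X\preceq Y\}$, and on this sector
\begin{equation}\label{eqProduct}
\dd\vol=\ell\,\big(A(X)-A(\ell)\big)\dd\ell\dd\theta.
\end{equation}

\subsection{Proof of Corollary~\ref{corTorus}}
Let $\mathscr R$ be the set of all labels.
The label and the distance from $X$ give a Borel identification of $\T\setminus\{X\}$ with $\mathscr R\times(0,\infty)$.

Let $O\subset\mathscr R$ be a Borel set.
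We claim that $\vol(O\times(0,r])$ is concave in $(e^r-1)^2$.
For the irrational labels in $O$, this is Theorem~\ref{thmC}.
For each curve $\gamma$, formula \eqref{eqProduct} shows that the labels $(\gamma,\theta)\in O$ account for a fraction of the sector that does not depend on $r$.
So Theorem~\ref{thmC} with $\Omega=\{\gamma\}$ applies, and the claim follows by summation.

Consequently, $\vol(O\times\cdot)$ has a density $g_O$ on $(0,\infty)$ such that $g_O/w$ is non-increasing, where
\[
w(r):=e^r(e^r-1)=2e^{3r/2}\sinh(r/2).
\]
For $t\in(0,1]$, let $c_t(o,r):=(o,tr)$ be the contraction along the rays.
If $E=O\times I$ with $I$ an interval, then
\[
\vol(c_tE)=\int_It\,g_O(tr)\dd r\ge\int_Et\,\frac{w(tr)}{w(r)}\dd\vol.
\]
Since $c_t$ is a bijection, both ends of this inequality are $\sigma$-finite measures in $E$.
The inequality therefore holds for all Borel sets.

If $E$ is compact, then $c_t(E\setminus\{X\})\subset Z^+_t(X,E)$.
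Moreover, $e^{-x}\sinh x$ is increasing, so
\[
\frac{w(tr)}{w(r)}\ge\left(\frac{\sinh(tr/2)}{\sinh(r/2)}\right)^4.
\]
This is \eqref{eqMCP} with $N=5$ and $\kappa=1/2$, that is, with $K=-1$.
The failure of $\MCP^-(K,N)$ is Theorem~\ref{thmA}. \qed

\begin{thebibliography}{99}

\bibitem{ALPS}
D.~Alessandrini, L.~Liu, A.~Papadopoulos and W.~Su,
\emph{The behaviour of Fenchel--Nielsen distance under a change of pants decomposition},
Comm. Anal. Geom. 20 (2012).

\bibitem{BBFS}
M.~Bestvina, K.~Bromberg, K.~Fujiwara and J.~Souto,
\emph{Shearing coordinates and convexity of length functions on Teichm\"uller space},
Amer. J. Math. 135 (2013).

\bibitem{Bo}
F.~Bonahon,
\emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form},
Ann. Fac. Sci. Toulouse Math. (6) 5 (1996).

\bibitem{BR}
S.~Borza and L.~Rizzi,
\emph{Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures},
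preprint (2025).

\bibitem{DLRT}
D.~Dumas, A.~Lenzhen, K.~Rafi and J.~Tao,
\emph{Coarse and fine geometry of the Thurston metric},
Forum Math. Sigma 8 (2020), e28.

\bibitem{HOP}
Y.~Huang, K.~Ohshika and A.~Papadopoulos,
\emph{The infinitesimal and global Thurston geometry of Teichm\"uller space},
preprint (2021).

\bibitem{Ju}
N.~Juillet,
\emph{Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities},
Rev. Mat. Iberoam. 37 (2021).

\bibitem{Ke}
S.~P.~Kerckhoff,
\emph{Earthquakes are analytic},
Comment. Math. Helv. 60 (1985).

\bibitem{LV}
J.~Lott and C.~Villani,
\emph{Ricci curvature for metric-measure spaces via optimal transport},
Ann. of Math. (2) 169 (2009).

\bibitem{Oh07}
S.~Ohta,
\emph{On the measure contraction property of metric measure spaces},
Comment. Math. Helv. 82 (2007).

\bibitem{Oh09}
S.~Ohta,
\emph{Finsler interpolation inequalities},
Calc. Var. Partial Differential Equations 36 (2009).

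\bibitem{Oh13}
S.~Ohta,
\emph{Weighted Ricci curvature estimates for Hilbert and Funk geometries},
Pacific J. Math. 265 (2013).

\bibitem{Oh14}
S.~Ohta,
\emph{Ricci curvature, entropy, and optimal transport},
in: Optimal Transportation: Theory and Applications, London Math. Soc. Lecture Note Ser. 413, Cambridge Univ. Press, 2014.

\bibitem{Ok}
T.~Okai,
\emph{Effects of a change of pants decompositions on their Fenchel--Nielsen coordinates},
Kobe J. Math. 10 (1993).

\bibitem{PW}
H.~Pan and M.~Wolf,
\emph{Envelopes of the Thurston metric on Teichm\"uller space},
preprint (2024).

\bibitem{PT}
A.~Papadopoulos and G.~Th\'eret,
\emph{On the topology defined by Thurston's asymmetric metric},
Math. Proc. Cambridge Philos. Soc. 142 (2007).

\bibitem{RZ}
L.~Rizzi and Y.~Zhang,
\emph{A two-step ideal sub-Riemannian structure with no measure contraction properties},
arXiv:2609.29698 (2026).

\bibitem{St}
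K.-T.~Sturm,
\emph{On the geometry of metric measure spaces. I, II},
Acta Math. 196 (2006).

\bibitem{Th}
W.~P.~Thurston,
\emph{Minimal stretch maps between hyperbolic surfaces} (1986),
arXiv:math/9801039; reprinted in: Collected Works of William P. Thurston with Commentary, vol.~I, Amer. Math. Soc., 2022.

\bibitem{Wo}
S.~Wolpert,
\emph{On the Weil--Petersson geometry of the moduli space of curves},
Amer. J. Math. 107 (1985).

\end{thebibliography}

\end{document}
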